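# The Complexity of Strong and Pure Nash Equilibria in Bottleneck Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every bottleneck congestion game has a strong Nash equilibrium (SNE), as Harks, Klimm and Möhring showed by means of the lexicographical improvement property. We study how much of this stability can be attained in polynomial time.

We compute a profile that is a SNE up to a factor $O(\log m)$ in the loads, where $m$ is the number of facilities. The algorithm handles arbitrary demands, arbitrary non-decreasing costs, and all strategy spaces over which linear functions can be minimized. For routing games with $k$ sources the factor is $O(k)$. For linear costs whose slopes and demands have bounded spread we obtain $O(\log m/\log\log m)$, which is optimal under a standard complexity assumption.

Exact stability is intractable in networks even against single players. Computing a pure Nash equilibrium of a bottleneck routing game is PLS-complete with two commodities, unit demands and linear costs. With one commodity, where a SNE is known to be computable in polynomial time, every unilateral improvement path to an equilibrium can be exponentially long.

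## 1 Introduction

A pure Nash equilibrium (PNE) is stable against players who act alone. A strong Nash equilibrium (SNE), introduced by Aumann [2], is also stable against coalitions: no group of players has a joint deviation from which each member gains. Few classes of games are guaranteed to have such a state.

Bottleneck congestion games are one such class. Each player selects a set of facilities, for instance a path in a network, and pays the cost of the most expensive facility in it. Harks, Klimm and Möhring [11] proved that every profitable coalitional deviation decreases the sorted vector of private costs lexicographically. This lexicographical improvement property (LIP) implies that a SNE exists and that all improvement paths are finite.

The LIP does not provide an efficient algorithm. For unit demands, a SNE can be computed in polynomial time in single-commodity networks, but the problem is NP-hard for two commodities [10]. Three questions remain. Can one compute a state in which no coalition gains much? Can one at least compute a PNE in a network with several commodities? And can the players reach an equilibrium quickly in the single-commodity case? We answer all three.

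### 1.1 Our Results

Our main result is a deterministic polynomial-time algorithm for weighted bottleneck congestion games with arbitrary non-decreasing costs (Theorem 1). In the profile it returns, no coalition can give each member a lower cost than she would have if all loads were divided by $K=O(\log m)$. For linear costs, this is an $O(\log m)$-approximate SNE whose maximum cost is also within $O(\log m)$ of the optimum. For routing games with $k$ sources we get $K=O(k)$, independently of the size of the network.

For linear costs we improve the factor to $O(\log m/\log\log m)$ (Theorem 2). The running time is polynomial if slopes and demands vary by a constant factor, and quasi-polynomial if they vary by a polynomial factor. We prove a matching lower bound (Theorem 3). It concerns general strategy spaces, and we do not claim it for routing games.

We then show that computing an exact PNE is PLS-complete in acyclic networks with two commodities, unit demands and linear costs (Theorem 4). With general costs, the hardness extends to every approximation factor, to undirected networks, and to one commodity with two demand values (Theorem 5). Finally, we construct single-commodity games with unit demands in which reaching a PNE takes exponentially many unilateral moves in every order (Theorem 6).

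### 1.2 Related Work

Banner and Orda [3] studied PNE of bottleneck routing games. Harks, Klimm and Möhring [11] proved the existence of SNE and gave algorithms for restricted single-commodity games. De Keijzer et al. [14] bounded the strong price of anarchy.

The closest work is that of Harks, Hoefer, Klimm and Skopalik [10]. Their Dual Greedy algorithm computes a SNE of an unweighted game from an exact oracle for packing strategies. This gives polynomial algorithms for matroids and single-commodity networks. They also proved PLS-completeness for general strategy spaces. They left open the computation of approximate SNE, the complexity of PNE in multi-commodity networks, and the duration of unilateral dynamics in single-commodity networks. Feldman and Tamir [7] computed approximate SNE on identical machines. For congestion games with additive costs, see Fabrikant et al. [6] on exact PNE and Caragiannis et al. [4] on approximate PNE.

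Like Dual Greedy, our algorithm fixes players in order of decreasing cost. It replaces the packing oracle, which is NP-hard in general, by dual prices that certify stability. We also use randomized rounding [18, 19], the exclusion of oversized demands [17], the grouping of demands by size [15], and steeply increasing prices [1].

Our hardness proofs follow the tradition of simulating circuits by local search [16] and of locking gates [21]. Scheder and Tantow [20] proved PLS-completeness for formulas with lexicographically ordered clauses and treated the clauses as facilities. Embedding such formulas in a network requires much more structure. Our lazy gates resemble those of constraint logic [12], and the counter in Theorem 6 is a formula of exponential diameter in the sense of [8].

## 2 Preliminaries

A *bottleneck congestion game* has players $N=\{1,\dots,n\}$ and a set $F$ of $m$ facilities. Player $i$ has an integer demand $d_i\ge1$ and a set $X_i$ of non-empty subsets of $F$. Let $D=\sum_i d_i$. Facility $f$ has a non-decreasing cost function $c_f:\{1,\dots,D\}\to\mathbb Z_{\ge0}$ that can be evaluated in polynomial time. Loads and private costs in a profile $x$ are
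$$\ell_f(x)=\sum_{i:\,f\in x_i}d_i,\qquad \pi_i(x)=\max_{f\in x_i}c_f(\ell_f(x)).$$
In a *routing game*, the facilities are the arcs of a network and $X_i$ consists of the simple paths from a source to a sink. Networks are directed unless stated otherwise. A *commodity* is a source–sink pair.

For prices $y\in\mathbb Q_{\ge0}^F$ we write $y(P)=\sum_{f\in P}y_f$. We assume a polynomial-time oracle that, given $i$, $y$ and $A\subseteq F$, returns a cheapest strategy of $i$ contained in $A$ or reports that there is none. Such an oracle exists for explicit lists, paths, matroid bases and perfect matchings.

**Definition 1 (Approximate equilibria).** A profile $x$ is an *$\alpha$-SNE* if no coalition $S\neq\emptyset$ has a deviation $x'=(x'_S,x_{-S})$ with $\alpha\,\pi_i(x')<\pi_i(x)$ for all $i\in S$. It is an *$\alpha$-PNE* if no single player has such a deviation.

For arbitrary costs, no factor $\alpha$ is attainable unless all of PLS is tractable (Theorem 5). We therefore also measure the error in the loads.

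**Definition 2 ($K$-stability).** Let $\pi_i^K(x)=\max_{f\in x_i}c_f(\lceil \ell_f(x)/K\rceil)$. A profile $x$ is *$K$-stable* if no coalition $S\ne\emptyset$ has a deviation $x'$ with $\pi_i(x')<\pi_i^K(x)$ for all $i\in S$.

The $1$-stable profiles are exactly the SNE.

## 3 Computing Approximate SNE

A profile can be both a PNE and socially optimal and still be far from a SNE.

**Example 1.** There are $n$ facilities with cost $c(\ell)=\ell$ and $n$ players with unit demand. Player $i$ takes either facility $i$ or all $n$ facilities. The profile in which everybody takes all facilities is a PNE, although the players can jointly reduce their costs from $n$ to $1$. If we add a player confined to a private facility of cost $n$, this PNE also minimizes the maximum cost.

### 3.1 Arbitrary Demands and Cost Functions

**Theorem 1.** *In every bottleneck congestion game, a $K$-stable profile $x$ with $K=O(\log m)$ can be computed in deterministic polynomial time. In routing games with $k$ distinct sources, one can take $K=24k+13$. In both cases, $\max_i\pi^K_i(x)\le\min_{x'}\max_i\pi_i(x')$.*

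Polynomials of degree at most $r$ with non-negative coefficients satisfy $c(\ell)\le K^rc(\lceil\ell/K\rceil)$. This gives the following consequence.

**Corollary 1.** *For such costs, the profile of Theorem 1 is a $K^r$-SNE, and its maximum cost is at most $K^r$ times the optimum.*

We now describe the algorithm. It fixes the players in batches. Let $U$ be the set of players not yet fixed, and let $b_f$ be the load that the fixed players put on $f$. Let $w_i$ be the largest power of two not exceeding $d_i$. We call loads measured with $w$ in place of $d$ *$w$-loads*.

For an integer threshold $T$, let $u_f(T)$ be the largest $\ell\le D$ with $c_f(\ell)\le T$, or $0$ if there is none. A strategy of player $i$ is *$T$-admissible* if each of its facilities satisfies $b_f\le u_f(T)$ and $w_i\le u_f(T)$. For $V\subseteq U$, let $\lambda_T(V)$ be the least $\lambda\ge0$ for which the system
$$\sum_P\xi_{iP}=1\quad(i\in V),\qquad \sum_{i\in V}\sum_{P\ni f}w_i\,\xi_{iP}\le\lambda\,u_f(T)\quad(f\in F),\qquad \xi\ge0 \tag{1}$$
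is feasible. Here $P$ ranges over the $T$-admissible strategies of $i$. If some player has none, then $\lambda_T(V)=\infty$. The value $\lambda_T(V)$ is non-increasing in $T$. Adding a player who has an admissible strategy raises it by at most $1$.

**Lemma 1.** *Let $q=\lceil\ln 2m\rceil$ and assume one of the following.*

- *(a) $\mu=6q$.*
- *(b) $\mu=6$, and $u_f(T)\ge\min\{D,\ q\max_iw_i\}$ for all $f$.*
- *(c) $\mu=2k+1$, and the game is a routing game with $k$ sources.*

*If $\lambda_T(V)\le\mu+1$, one can compute $T$-admissible strategies for $V$ with $w$-load at most $3\mu u_f(T)$ on every $f$. If in addition $\lambda_T(V)>\mu$, one also obtains prices $y\ge0$, $y\neq0$, with two properties. Every player has a cheapest $T$-admissible strategy, and every $f$ with $y_f>0$ has $w$-load greater than $u_f(T)$. All computations take polynomial time.*

**Algorithm.** While $U\ne\emptyset$, perform the following *phase*.

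1. Find the least integer $\theta\ge0$ with $\lambda_\theta(U)\le\mu$. Apply Lemma 1 to $U$ with $T=\theta$, and call the resulting strategies the *reserve strategies*.
2. While $\lambda_{\theta-1}(U)>\mu$, fix one batch as follows.
   - (i) If some player in $U$ has no $(\theta-1)$-admissible strategy, fix her on her reserve strategy.
   - (ii) Otherwise, add players of $U$ one by one to an empty set $V$ until $\lambda_{\theta-1}(V)>\mu$. Apply Lemma 1 to $V$ with $T=\theta-1$. Fix the players whose resulting strategies have positive price on these strategies.

A batch of type (ii) overloads every facility of positive price, and none of its members has a cheaper admissible strategy. As a result, no subset of the batch can get below cost $\theta$, whatever the players fixed later do. The proofs are in the appendix.

### 3.2 Linear Cost Functions

For costs $c_f(\ell)=a_f\ell$ with $a_f>0$, define the *spread*
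$$R=\frac{\max_fa_f\cdot\max_id_i}{\min_fa_f\cdot\min_id_i}.$$

**Theorem 2.** *For linear costs with spread $R\le m$, an $O(\log m/\log\log m)$-SNE can be computed in time $m^{O(\log R)}$ times a polynomial in the input size.*

A spread that is polynomial in $m$ is covered by adding unused facilities. The factor cannot be improved, even for $R=1$.

**Theorem 3.** *Suppose that NP has no randomized algorithms with running time $n^{O(\log\log n)}$. Then, for some $\gamma>0$ and every fixed $r\ge1$, no polynomial-time algorithm computes a $(\gamma\log m/\log\log m)^r$-SNE in all games with unit demands and costs $c_f(\ell)=\ell^r$.*

## 4 Exact Equilibria in Networks

### 4.1 Computing a PNE

For unit demands, one commodity admits a polynomial algorithm for exact SNE [10]. Two commodities admit $O(1)$-stable profiles by Theorem 1. The next theorem shows that even an exact PNE is out of reach in the second case.

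**Theorem 4.** *Computing a PNE of a bottleneck routing game is PLS-complete. This holds for acyclic networks with two commodities, unit demands, and costs $a_f\ell$ with polynomially bounded integers $a_f$.*

**Theorem 5.** *For every fixed $\alpha\ge1$, computing an $\alpha$-PNE of a bottleneck routing game with non-decreasing costs is PLS-complete in each of the following cases:*

1. *acyclic networks with two commodities and unit demands;*
2. *acyclic networks with one commodity and two demand values;*
3. *undirected networks with unit demands.*

The difficulty is that a player can enter a shared arc and leave it along the path of another player. With additive costs, large constant costs can deter such switches. With bottleneck costs, such a constant hides every smaller cost on the path. We instead construct a hard game so sparse that a switching player cannot reach her own sink.

### 4.2 Length of Improvement Paths

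**Theorem 6.** *For every $h$ there is an acyclic single-commodity bottleneck routing game with $O(h)$ arcs and players, unit demands and linear costs, together with a profile from which every sequence of unilateral improving moves to a PNE has length at least $2^h$.*

## 5 Extensions

For unbounded spread, a factor $\log\log m$ separates Theorems 1 and 3. Better rounding in step (ii) cannot close this gap.

To see why, let the facilities be the $m$ leaves of a complete binary tree, each with $u_f=1$. Every inner node is a unit-demand player who takes all leaves of its left or of its right subtree. The value of (1) is $\frac12\log_2m$. Yet in every non-empty set of players, however they are placed, some member has a strategy that no other member touches. Start at a highest member and look at the subtree she did not choose. If it contains a member, continue with a highest member there. The subtree reached last is the required strategy. Thus self-blocking batches require $\mu=\Omega(\log m)$.

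It also remains open whether Theorem 3 holds for routing games, and whether Theorem 4 holds when all slopes are equal.

## Appendix

### Proof of Lemma 1

Write $u_f=u_f(T)$ and $\lambda=\lambda_T(V)$. Discard the facilities with $u_f=0$, since no admissible strategy contains them. The dual of (1) is
$$\max\Big\{\sum_{i\in V}\delta_i:\ \delta_i\le w_i\,y(P)\text{ for all admissible }P\text{ of }i,\ \ \sum_fu_fy_f\le1,\ \ y\ge0\Big\}.$$
The oracle solves its separation problem. The ellipsoid method [9] therefore yields $\lambda$, an optimal $y$, and an optimal $\xi$ of polynomial support.

By complementary slackness, $\xi$ uses only cheapest admissible strategies, and every $f$ with $y_f>0$ has fractional $w$-load $\lambda u_f$. If $\lambda>\mu$, then $y\ne0$, and we call the facilities with $y_f>0$ *priced*. If $\lambda\le\mu$, no facility is called priced.

**Cases (a) and (b).** Put $\kappa=1$ in (a) and $\kappa=q$ in (b), so that $\kappa\mu=6q$. A facility with $u_f=D$ never has load above $u_f$ and is not priced, so we ignore it.

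Let the players draw their strategies independently from $\xi$. Set $Y_{if}=\kappa w_i/u_f$ if $i$ uses $f$, and $Y_{if}=0$ otherwise. Then $Y_{if}\in[0,1]$. The mean of $Y_f=\sum_iY_{if}$ is at most $\kappa(\mu+1)$, and it exceeds $\kappa\mu$ if $f$ is priced. Define
$$\Psi=\sum_f2^{-3\kappa\mu}\prod_i(1+Y_{if})+\sum_{f\text{ priced}}2^{\kappa}\prod_i(1-Y_{if}/2).$$
By independence and $\mu\ge6$,
$$\mathbb E\,\Psi\le m\big(2^{-3\mu}e^{\mu+1}\big)^\kappa+m\big(2e^{-\mu/2}\big)^\kappa\le2m\,e^{-\kappa\mu/3}<1 .$$
Conditional expectations of $\Psi$ can be computed exactly, so we can choose the strategies one at a time such that $\Psi<1$. On $[0,1]$ we have $1+t\ge2^t$ and $1-t/2\ge2^{-t}$. Hence $Y_f<3\kappa\mu$ for all $f$, and $Y_f>\kappa$ for priced $f$. These are the claimed bounds.

**Case (c).** Group the players by source and by $w_i$. The players of a group have the same admissible arcs. Their variables $\xi_{iP}$ add up to a single-source flow with integer demands. Every arc in its support is tight for the $y$-distances from the source in the admissible subgraph.

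By the integrality of network flows, there is an integer flow with the same demands in which each arc value is rounded up or down. Decompose it into one path per player and some cycles. All its arcs are tight, so the paths are cheapest and the cycles have price zero. Delete the cycles.

At most $k$ groups use an arc $f$ for each power of two that is at most $u_f$. Hence the $w$-load of $f$ rises by less than $2ku_f$, and on a priced arc it falls by less than $2ku_f$. It is thus at most $(\mu+1+2k)u_f\le3\mu u_f$, and on priced arcs it exceeds $(\mu-2k)u_f=u_f$. ∎

### Proof of Theorem 1

Run the algorithm with $\mu$ from case (a) or (c) of Lemma 1, and let $K=12\mu+1$.

In the first phase, an optimal profile shows that $\lambda_T(N)\le1$ for $T=\min_{x'}\max_i\pi_i(x')$. So the first $\theta$ is at most the optimum. Every phase ends with $\lambda_{\theta-1}(U)\le\mu$, so the next phase has a smaller $\theta$. Every phase fixes at least one player, by the minimality of $\theta$ and because no strategy is $(-1)$-admissible. Both $\theta$ and $u_f(T)$ are found by binary search. The running time is therefore polynomial.

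Let $x$ be the output, and let $\theta_i$ be the threshold of the phase in which $i$ was fixed. The theorem follows from two claims.

**Claim 1.** *Every $f\in x_i$ satisfies $\ell_f(x)\le Ku_f(\theta_i)$. Hence $\pi^K_i(x)\le\theta_i$.*

Consider the last phase in which $f$ receives load. Let $\theta\le\theta_i$ be its threshold and put $u=u_f(\theta)$. If a batch of type (ii) uses $f$ in this phase, consider the moment just before the last such batch. Otherwise $f$ lies on a reserve strategy, and we consider the start of the phase. In both cases, admissibility gives $b_f\le u$ at that moment.

Afterwards, $f$ receives load from at most one batch of type (ii) and from the reserve strategies of this phase. Since $d_j<2w_j$, each of these two sources adds at most $6\mu u$. So $\ell_f(x)\le Ku\le Ku_f(\theta_i)$.

**Claim 2.** *For every deviation $x'$ of a coalition $S\neq\emptyset$, some $i\in S$ has $\pi_i(x')\ge\theta_i$.*

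Let $B$ be the first batch that meets $S$, let $\theta$ be the threshold of its phase, and put $T=\theta-1$. Suppose that $\pi_i(x')\le T$ for all $i\in S\cap B$. Then $\ell_f(x')\le u_f(T)$ on all facilities of their new strategies. The players fixed before $B$ do not move. Hence these new strategies were $T$-admissible when $B$ was chosen. This is impossible if $B$ has type (i).

So let $B$ have type (ii) with prices $y$. Let $W_f$ and $W'_f$ be the $w$-loads of $B$ in $x$ and $x'$. The members of $B$ have cheapest admissible strategies in $x$, so
$$\sum_fy_fW'_f\ \ge\ \sum_fy_fW_f. \tag{2}$$
The strategies that Lemma 1 gave to $V\setminus B$ have price zero, so $W_f>u_f(T)$ whenever $y_f>0$. If such an $f$ lies on a new strategy of $S\cap B$, then $W'_f\le u_f(T)<W_f$. Otherwise $W'_f\le W_f$. The first case occurs, because $y(x_i')\ge y(x_i)>0$ for $i\in S\cap B$. This contradicts (2). ∎

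### Proof of Theorem 2

Divide the slopes and the demands by their minima and round down to integers. Apart from a common scaling, this changes every cost by a factor of at most $4$. We may thus assume that $R$ is an integer and $1\le a_fd_i\le R$ for all $f$ and $i$. By Theorem 1, we may also assume that $m$ is large. Put $L=\log_2m$ and $T_0=qR$.

**First stage.** Case (b) of Lemma 1 applies for all $T\ge T_0$. Run the algorithm with $\mu=6$, choosing $\theta$ among the integers that are at least $T_0$. When $\theta=T_0$, place the remaining players $U$ on their reserve strategies and stop.

Let $A=\{f:a_fb_f\le T_0\}$. The players in $U$ use only facilities in $A$, and these facilities cost at most $37T_0=O(RL)$.

**Second stage.** Let $p=\lceil2L\rceil$ and $\rho=\lceil40L/\ln L\rceil$, and define
$$\psi(c)=2^{\lfloor c/R\rfloor}\big(\max\{1,\min\{c/\rho,\,4R\}\}\big)^p,\qquad \beta=4\Big(\frac{\rho+1}{\rho-1}\Big)^p=L^{0.1+o(1)} .$$
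The function $\psi$ is non-decreasing and at least $1$. It satisfies
$$\psi(c+s)\le\beta\,\psi(c-s)\quad\text{if }0\le s\le R\text{ and }c\ge\rho s, \tag{3}$$
$$\psi(4\rho\tau)\ge m^2\,\psi(2\rho\tau)\quad\text{if }1\le\tau\le R. \tag{4}$$
Consider the potential
$$\Phi(x)=\sum_{f\in A}\sum_{j=1}^{\ell_f(x)}\psi(a_fj)+\sum_{i\in U}\sum_{f\in x_i}d_i\,\psi(\rho a_fd_i).$$
As long as a player in $U$ can lower $\Phi$ by at least $1$ by moving to a strategy contained in $A$, let her move. The contribution of player $i$ to $\Phi$ is the sum, over her facilities, of
$$\chi_{if}=\sum_{j=1}^{d_i}\psi\big(a_f(\ell_f^{-i}+j)\big)+d_i\,\psi(\rho a_fd_i),$$
where $\ell_f^{-i}$ is the load of the other players. The oracle therefore finds such moves.

Initially $\Phi\le m^{O(1)}(4R)^p=m^{O(1+\log R)}$, which bounds the number of moves. A facility in $A$ of cost $c\ge4\rho R$ contributes at least $2^{\lfloor c/R\rfloor}(4R)^p$ to $\Phi$. Hence all costs on $A$ remain $O(RL)=O(T_0)$.

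**Stability.** Let $x$ be the final profile. Suppose that a coalition $S$ has a deviation $x'$ with $4\rho\,\pi_i(x')<\pi_i(x)$ for all $i\in S$.

A player fixed in the first stage has $\theta_i>T_0$ and cost $O(\theta_i)$. This follows from Claim 1 for facilities outside $A$ and from the preceding bound for facilities in $A$. The proof of Claim 2 does not depend on where the players of $U$ are. So if $S$ contained a fixed player, some member would gain only a constant factor. Hence $S\subseteq U$.

Write $C_f=a_f\ell_f(x)$, $C'_f=a_f\ell_f(x')$ and $y_f=\psi(C_f)$. The facilities on the new strategies of $S$ have $C'_f=O(RL/\rho)=O(R\log L)$, which is at most $T_0$. They therefore lie in $A$. Let $H$ consist of those among them with $C_f\ge\rho\min\{C'_f,R\}$.

Fix $i\in S$ and let $\tau=\min\{\pi_i(x'),R\}\ge1$. Since $\pi_i(x)\ge4\rho\tau$, inequality (4) gives $y(x_i)\ge m^2\psi(2\rho\tau)\ge m^2$. We bound $\chi_{if}$ in three cases, writing $s=a_fd_i$.

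- If $f\in x_i$, then $\chi_{if}\ge d_iy_f/\beta$. This follows from (3) when $C_f\ge\rho s$, and from the last term of $\chi_{if}$ otherwise.
- If $f\in x'_i\cap H$, then $s\le\min\{C'_f,R\}\le C_f/\rho$. By (3), $\chi_{if}\le2\beta d_iy_f$.
- If $f\in x'_i\setminus H$, then $s\le\tau$ and $C_f<\rho\tau$. So $\chi_{if}\le2d_i\psi(2\rho\tau)\le2d_i\,y(x_i)/m^2$.

Player $i$ cannot lower $\Phi$ by $1$ by moving to $x'_i$. Hence
$$\frac{y(x_i)}{\beta}\le\frac{2m+1}{m^2}\,y(x_i)+2\beta\,y(x'_i\cap H).$$
For large $m$ this gives $y(x_i)\le4\beta^2y(x'_i\cap H)$, and in particular $H\ne\emptyset$. Multiplying by $d_i$ and summing over $S$ yields
$$\sum_{f\in H}y_f\big(\ell_f(x)-\ell_f(x')\big)\le\sum_{i\in S}d_i\,y(x_i)\le4\beta^2\sum_{f\in H}y_f\,\ell_f(x').$$
But every $f\in H$ has $\ell_f(x)/\ell_f(x')\ge\rho\min\{1,R/C'_f\}=\Omega(L/\log^2L)$, which exceeds $4\beta^2+1$. This is a contradiction, so $x$ is a $4\rho$-SNE. ∎

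### Proof of Theorem 3

Chuzhoy et al. [5] proved the following under the stated assumption. There is $\gamma_0>0$ such that no polynomial-time algorithm, given a directed instance of size $M$ whose terminal pairs can be joined by arc-disjoint paths, always routes all pairs with congestion at most $\gamma_0\log M/\log\log M$.

Take such an instance with arc set $E$. Create one player per pair and let $F=E\times N$. For each path $P$ joining her pair, player $i$ has the strategy $(P\times N)\cup(E\times\{i\})$. The oracle is a shortest path computation, and $m$ is polynomial in $M$.

The load of $(e,j)$ equals the number of chosen paths through $e$ or exceeds it by one. Each player uses a copy of every arc. So if the paths have congestion $C$, every player pays between $C^r$ and $(C+1)^r$.

By moving to disjoint paths, the grand coalition gives every player cost at most $2^r$. An $\alpha$-SNE therefore satisfies $C\le2\alpha^{1/r}$. The theorem follows for sufficiently small $\gamma$. ∎

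### Proof of Theorem 4

Membership in PLS follows from the LIP [11]: read the sorted vector of private costs as a number in a sufficiently large base. Best responses are bottleneck path computations. We prove hardness in four steps.

#### Step 1: Circuits as games

A *formula game* consists of clauses with one to three literals on distinct variables, each with a positive integer *level*. The variables are the players. A variable pays the largest level of a violated clause containing it, and $0$ if there is none.

We use three kinds of variables: *registers*, *eager gates* and *lazy gates*. The clauses come in groups called *rules*, of two types.

- **Guards.** Each gate $g$ has a function $\eta$, $\eta\wedge\eta'$ or $\eta\vee\eta'$ of one or two input literals. Its guard states that $g$ is at most this function. It consists, respectively, of $(\neg g\vee\eta)$, of $(\neg g\vee\eta)$ and $(\neg g\vee\eta')$, or of $(\neg g\vee\eta\vee\eta')$. For an eager gate, the rule also contains the unit clause $(g)$. An eager gate with only this unit clause provides the constant $1$.
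- **Drives.** Each register and each lazy gate $v$ has a *target* $t$, which is a literal of an eager gate. Its drive consists either of $(\neg v\vee t)$ and $(v)$, called the *first form*, or of $(v\vee\neg t)$ and $(\neg v)$, called the *second form*.

The rules are arranged in a list. In the $j$-th rule from the end, the non-unit clauses have level $2j$ and the unit clause has level $2j-1$. The guard of a gate must precede its drive and all rules that use it as an input. Lazy gates are never negated as inputs. Below, a guard *holds* if its non-unit clauses are satisfied.

**Lemma 2.** *In every PNE of such a game:*

1. *all guards hold, and every eager gate equals its function;*
2. *if a variable differs from its target, flipping it would violate a guard that precedes its drive;*
3. *every lazy gate with target $1$ equals its function.*

*Proof.* If the guard of $g$ fails, then $g=1$. After a flip to $0$, all violated clauses containing $g$ have lower level. If an eager gate is $0$ while its function is $1$, it pays at least the level of its unit clause. After a flip it pays only for later rules. This proves 1.

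If $v$ differs from its target, it violates a clause of its drive. After a flip, the drive contributes a strictly lower level or nothing. So the flip is improving unless it violates an earlier rule, and the only other rules containing $v$ are guards. This proves 2.

Raising a lazy gate whose function is $1$ violates no guard. So 3 follows from 1 and 2. ∎

#### Step 2: Reduction from FLIP

In the PLS-complete problem FLIP [13], a circuit computes a value $\mathrm{val}(\mathbf x)\in\{0,1\}^\nu$ from a bit vector $\mathbf x$. Values are read as binary numbers. We seek an $\mathbf x$ whose value no single bit flip increases. Let $\mathrm{next}(\mathbf x)$ be the first better neighbor if there is one, and $\mathbf x$ otherwise. We list the following rules.

1. For $k=1,\dots,\nu$, *block $k$* has a vector $\mathbf x^k$ of registers and a circuit of lazy gates. The circuit decides whether $\mathrm{val}(\mathbf x^k)$ begins with $\tau_1\cdots\tau_{k-1}1$. By De Morgan's laws it can be made monotone in the literals of $\mathbf x^k,\tau_1,\dots,\tau_{k-1}$. It also contains a lazy copy $p^k_j$ of each bit of $\mathbf x^k$. It is followed by an eager gate $\tau_k$ that copies its output.
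2. Eager gates compute $r^k_j=\tau_k\wedge p^k_j$. Let $\mathbf x^*=\mathbf r^k$ for the largest $k$ with $\tau_k=1$, and $\mathbf x^*=\mathbf 0$ if there is no such $k$. An eager circuit computes $\mathbf y=\mathrm{next}(\mathbf x^*)$.
3. Every $\mathbf x^k$ is driven with target $\mathbf y$.
4. Eager circuits compute $e_k=\tau_k\vee[\mathbf x^k=\mathbf y]$.
5. Every lazy gate of block $k$ is driven with target $e_k$.

Consider a PNE, and suppose that $e_k=0$. Then $\tau_k=0$ and $\mathbf r^k=\mathbf 0$. If some lazy gate of block $k$ is $1$, take the last one. All gates that use it are $0$, so flipping it violates no guard, contrary to Lemma 2. Hence all lazy gates of the block are $0$. Flipping a bit of $\mathbf x^k$ then violates no guard preceding its drive, so $\mathbf x^k=\mathbf y$. This contradicts $e_k=0$.

Thus $e_k=1$ for all $k$, and by Lemma 2 all gates equal their functions. Let $\tau=\tau_1\cdots\tau_\nu$. The definition of $\mathbf x^*$ gives $\mathrm{val}(\mathbf x^*)\ge\tau$.

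Suppose that $\mathrm{val}(\mathbf y)>\tau$, and let $k$ be the first position in which they differ. Then $\tau_k=0$, and $\mathrm{val}(\mathbf y)$ begins with $\tau_1\cdots\tau_{k-1}1$. Since $e_k=1$, we have $\mathbf x^k=\mathbf y$, which forces $\tau_k=1$, a contradiction. Hence $\mathrm{val}(\mathbf y)\le\tau\le\mathrm{val}(\mathbf x^*)$, and $\mathbf x^*$ is a local optimum.

#### Step 3: Making the formula sparse

Call a formula *sparse* if it has the following two properties.

- Every literal occurs in at most two non-unit clauses.
- There is a set of two-literal clauses, the *joints*, whose literals occur in no other non-unit clause. The incidence graph of the variables and the remaining non-unit clauses is a forest with at most one three-literal clause per component.

We achieve sparsity by inserting identity gates. A *use* is an occurrence of a literal as an input of a rule.

First, insert copy trees. A copy of a gate has the same kind as that gate and is listed directly after it. A register gets one lazy tree for each of its two literals and one eager tree, the latter listed directly after its drive. We arrange the following.

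- A gate with two inputs has at most one use, which is positive. If it is lazy, its drive has the second form.
- Any other gate has at most two positive uses and, if eager, at most one negative use. If it is lazy, its drive has the first form.
- A register has at most two positive uses and one negative use. Its drive has the first form.

Every literal now occurs in at most two non-unit clauses. Call the variables introduced so far *main variables*.

Second, route each use of a literal $\eta$ through two new identity gates: $g_1$ with input $\eta$, and $g_2$ with input $g_1$. The literal $g_2$ replaces $\eta$, and both guards are listed directly before the rule concerned. The two gates are lazy if $\eta$ is a lazy gate, or if $\eta$ is a register literal used by a lazy gate. Otherwise they are eager. A lazy $g_1$ has a drive of the first form, and a lazy $g_2$ has one of the second form.

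We lay out the lazy circuits first, including their connections to eager gates. We then lay out the eager circuits, which supply a target to every lazy gate, inserted ones included. The use of each target is routed through an eager pair. The guards of the pairs are not subdivided again.

Declare the clauses $(\neg g_2\vee g_1)$ to be the joints. By the choice of forms, their literals occur in no other non-unit clause. The literals $\neg g_1$ and $g_2$ occur in at most two each. Without the joints, each component consists of one main variable, its clauses, the inserted gates in these clauses, and the drives of the lazy ones, each of which ends in a separate eager gate. This is a tree, and only the guard of the main variable can have three literals. So the formula is sparse.

The size grows by a constant factor. Step 2 applies unchanged, with each inserted lazy gate counted in its block.

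**Lemma 3.** *In a sparse formula, one can color the variables $1$ and $2$ and label the non-unit clauses early or late such that:*

- *every literal lies in at most one early and at most one late clause;*
- *an early clause has exactly two variables, of different colors;*
- *all variables of a late clause have the same color.*

*Proof.* Root each tree at its three-literal clause if it has one. Make that clause late and give its variables color $1$. Otherwise root the tree at any variable and give it color $1$. Proceed away from the root. At a colored variable, at most one clause is already labeled. Label the others so that two clauses sharing a literal get different labels. Each of them has two variables, so its label determines the color of its other variable. Finally, label each joint according to the colors of its variables. ∎

#### Step 4: The network

Let the sparse formula have $n$ variables, of which $n_j$ have color $j$, and let $\Lambda$ be its largest level. Commodity $j\in\{1,2\}$ has source $s_j$, sink $t_j$ and $n_j$ players.

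Create an arc for each non-unit clause. A literal without an early clause receives a private early arc, and likewise for late clauses. These arcs are pairwise vertex-disjoint. For a variable $v$ of color $j$, add a vertex $o_v$ and an *entry arc* $(s_j,o_v)$. For each literal $\eta$ of $v$, add the following arcs:

- an arc from $o_v$ to the tail of the early arc of $\eta$;
- a *link arc* from the head of this early arc to the tail of the late arc of $\eta$;
- an arc from the head of this late arc to $t_j$, unless it already exists.

The resulting path is the *lane* of $\eta$, and choosing it means that $\eta$ is false. If the formula has the unit clause $(\eta)$, the link arc represents that clause.

The lanes are the only $s_j$–$t_j$ paths. Indeed, a path can leave a lane only after its early arc. It then follows the link of a variable of the other color, whose late arc leads only to the other sink.

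Let $Z=(n+6)\Lambda$. Entry arcs cost $Z\ell$. The arc of a clause with $\kappa$ literals and level $z$ costs $(Z+z)\ell/\kappa$. All other arcs cost $\ell$. Multiplying by $6$ makes the slopes polynomially bounded integers.

Call a profile *canonical* if every entry arc carries exactly one player. It encodes a truth assignment. The arc of a violated clause then costs $Z+z$, and the arc of a satisfied clause costs at most $\frac23(Z+\Lambda)\le Z$. So every player pays $Z$ plus the cost of her variable in the formula game.

Now consider a non-canonical profile, and let $k\ge2$ be the largest load of an entry arc. A player on that arc pays at least $kZ$. Some entry arc of her commodity is empty. If she moves to one of its lanes, an arc there for a clause with $\kappa$ literals carries at most $(\kappa-1)k+1$ players. It costs at most $\frac56k(Z+\Lambda)<kZ$, and her other arcs cost at most $Z$. So the move is improving.

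Hence every PNE of the network is canonical and yields a PNE of the formula game. By Step 2, it yields a solution of FLIP. ∎

### Proof of Theorem 5

Suppose that all costs are polynomially bounded integers, and replace every cost $c$ by $(\lceil\alpha\rceil+1)^c$. The $\alpha$-PNE of the new game are exactly the PNE of the old one. So case 1 follows from Theorem 4, and in the other cases it suffices to treat exact PNE.

We modify the network of Step 4. The arc of a clause of level $z$ now costs $z$ if its load is at least the total demand of the variables of the clause. All costs not specified are $0$.

**Case 2.** Merge the two sources, and add a sink $t$ with *exit arcs* $(t_1,t)$ and $(t_2,t)$. There are $n_1$ light players of demand $1$, for the variables of color $1$, and $n_2$ heavy players of demand $W=n+1$. With $M=\Lambda+1$, entry and exit arcs have the largest applicable cost in the following table.

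| arc | cost $M$ if | cost $2M$ if |
|---|---|---|
| entry, color 1 | $\ell\ge2$ | $\ell\ge W$ |
| exit, color 1 | – | $\ell\ge W$ |
| entry, color 2 | $\ell>W$ | $\ell\ge2W$ |
| exit, color 2 | $\ell>n_2W$ | – |

A heavy player can always take a lane of color $2$ whose entry carries no other heavy player, at cost at most $M$. In a PNE, the heavy players therefore occupy distinct entries of color $2$ and use exit $2$.

A light player can then take a lane of color $1$ whose entry nobody else uses, at cost at most $\Lambda$. So the light players occupy distinct entries of color $1$ and use exit $1$. The profile is canonical, and its costs are those of the formula game.

**Case 3.** Number the variables $1,\dots,n$. Delete $s_1,s_2,t_1,t_2$ and forget all directions. Player $v$ has source $o_v$ and a new sink, joined to the heads of the late edges of her two literals. The four edges at her terminals cost $\Lambda+v$ if their load is at least $2$. By taking a lane, she can always secure cost at most $\Lambda+v$.

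Suppose that in a PNE some player passes through a terminal of another. Let $v$ be the largest player whose terminal is passed, say by $v'$. Terminals have degree two, so $v'$ shares a terminal edge with $v$ and pays at least $\Lambda+v$. Hence $v'>v$, and nobody passes through a terminal of $v'$. But then $v'$ can secure cost at most $\Lambda$, a contradiction.

A path of $v$ that avoids all other terminals crosses the early edge of a literal of $v$, continues on link edges, and ends by crossing the late edge of a literal of $v$. The link edges form a forest in which the links of $v$ and $\neg v$ lie in different components. Indeed, each joint gives an isolated path of two links. The other links arise from the incidence forest by splitting every variable into its two literals. So the path is a lane, and the PNE yields a PNE of the formula game. ∎

### Proof of Theorem 6

**A counter.** For $k=1,\dots,h$, module $k$ has four registers. They must form a sequence of ones followed by zeros, and the number $\sigma_k\in\{0,\dots,4\}$ of ones is the state of the module. For $k\ge2$ we also require
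$$\sigma_k\in\{0,4\}\ \Rightarrow\ \sigma_{k-1}=0,\qquad \sigma_k=2\ \Rightarrow\ \sigma_{k-1}=4 .$$
These conditions form a CNF formula $\Gamma$ of size $O(h)$.

Suppose that registers are flipped one at a time while $\Gamma$ stays true. Whenever module $k$ travels from $0$ to $4$ or back, module $k-1$ must travel from $0$ to $4$ and back. So going from the all-zero state to $\sigma_h=4$ takes at least $2^h$ flips.

Define *goals* $\bar\sigma_k\in\{0,4\}$ from the top. Let $\bar\sigma_h=4$. Let $\bar\sigma_{k-1}=4$ if $\sigma_k=2$ or if one step from $\sigma_k$ toward $\bar\sigma_k$ leads to $2$. Otherwise let $\bar\sigma_{k-1}=0$. If some module is not at its goal, take the smallest such $k$. The register whose flip moves $\sigma_k$ toward $\bar\sigma_k$ is called *designated*.

Flipping the designated register preserves $\Gamma$. The conditions between modules $k$ and $k-1$ hold afterwards because $\sigma_{k-1}=\bar\sigma_{k-1}$. If $k<h$ and $\sigma_{k+1}\in\{0,2,4\}$, then $\Gamma$ would force $\sigma_k=\bar\sigma_k$. So module $k+1$, if it exists, imposes no condition on module $k$.

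**The formula game.** We list the following rules and make the formula sparse as in Step 3.

1. A lazy circuit computes $\Gamma$ as the conjunction of its clauses. An eager gate $\omega$ copies its output.
2. For $k=h,\dots,1$, an eager circuit computes $\bar\sigma_k$. It is followed by the drives of the registers of module $k$, with target $[\bar\sigma_k=4]$.
3. An eager circuit finds the designated register. It evaluates a copy of the lazy circuit with both literals of that register replaced by $0$. This gives a value $\hat g$ for every lazy gate $g$.
4. Every lazy gate $g$ is driven with target $\hat g$.

The formula has size $O(h)$. Start with all registers $0$ and all gates equal to their functions. Then every clause of part 1 is satisfied, including $(\omega)$. These clauses have the highest levels, so no improving move ever violates one. Hence $\Gamma$ holds along every improvement path.

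Suppose that such a path ends in a PNE with $\sigma_h\ne4$, and let $v$ be the designated register. Since $\Gamma$ holds before and after flipping $v$, every clause of $\Gamma$ has a true literal of another register. So the lazy gate $g$ feeding $\omega$ has $\hat g=1$.

By Lemma 2 and induction along the circuit, every lazy gate with $\hat g=1$ has value $1$. The guards of these gates and of $\omega$ are satisfied by lazy gates with target $1$ and by literals of registers other than $v$.

If some lazy gate with $\hat g=0$ had value $1$, the last one could therefore be flipped without violating a guard, contrary to Lemma 2. So all these gates are $0$. But then flipping $v$ violates no guard that precedes its drive, although $v$ differs from its target. This again contradicts Lemma 2. Hence $\sigma_h=4$, and the path has at least $2^h$ moves.

**One commodity.** Build the network of Step 4 for this formula and merge the two sources. Add exit arcs $(t_j,t)$ to a common sink $t$, with cost $(Z+\Lambda)\ell/(n_j+1)$. A common scaling makes all slopes integral.

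Start from the canonical profile of the initial assignment, with every player on a lane. The exit arcs cost at most $Z$, since $Z\ge n_j\Lambda$. So every player pays $Z$ plus her cost in the formula game, which is at most $Z+\Lambda$ in total. Changing her entry would cost at least $2Z$, and changing her exit at least $Z+\Lambda$. Every improving move thus keeps both, and is an improving flip in the formula game. Consequently, every improvement path to a PNE has length at least $2^h$. ∎
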